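\documentclass[11pt]{amsart}

\usepackage{mathtools,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\X{\mathbf X}
\newcommand\Y{\mathbf Y}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{The exact rate of backward propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, the worst-case rate at which a system of weakly interacting backward stochastic differential equations with Lipschitz generator approaches its McKean--Vlasov limit.
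The result covers every dimension $m$, every Wasserstein order $p\ge1$ and data with a moment of any order $q>p$, including all critical cases.
The supremum over time is taken inside the expectation, at no cost in the rate and with no assumption on the control process.
The proof rests on a weighted dyadic transport inequality, which also shows that the logarithm in the Fournier--Guillin bound for independent samples can be removed when $p=m/2>1$.
\end{abstract}

\maketitle

\section{Introduction}
In a large symmetric system of weakly interacting particles, a few tagged particles are almost independent at all times if they are so initially.
This principle goes back to Kac \cite{Kac} and was developed for diffusions by McKean \cite{McKean} and Sznitman \cite{Sznitman}.
Lauri\`ere and Tangpi \cite{LT} gave a quantitative version for particles whose \emph{terminal} values are independent, that is, for systems of backward stochastic differential equations (BSDEs).
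They consider $n$ particles in $\RR^m$ and a generator which is Lipschitz for the Wasserstein distance $\cW_p$, $p\in[1,2]$.
At each fixed time, they bound the expected transport cost $\cW_p^p$ between the empirical measure and its limit by the rate that Fournier and Guillin \cite{FG} obtained for independent samples.
For the supremum of this cost over time they obtain the much slower rate $n^{-p/(m+8)}$, inherited from Horowitz and Karandikar \cite{HK}, and they need high moments of both the terminal value and the control process.

The question addressed here is \emph{what the true rate is when only the Lipschitz condition and a moment of the data are assumed}.
We answer it for all $m\ge1$, $p\ge1$ and all moment orders $q>p$.
A single explicit sequence governs the empirical measure at a fixed time, the empirical measure uniformly in time, and the error of an individual particle.
We prove matching upper and lower bounds, logarithmic factors included.

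Two facts about independent particles are needed.
The first concerns the critical dimension $m=2p$, where the known bound for a general compactly supported law is $n^{-1/2}\log n$, see \cite{FG,Fournier}.
For $p=1$ the correct order is $\sqrt{\log n/n}$, by Ajtai, Koml\'os and Tusn\'ady \cite{AKT} and Talagrand \cite{Talagrand}.
We show that for $p>1$ it is $n^{-1/2}$.
The usual argument charges $n^{-1/2}$ to each of about $\log n$ dyadic scales.
When $p>1$, however, short moves are cheap, and a scale is expensive only where the measure has gaps of that size.
Gaps decrease the Hellinger affinity between the discretized measure and Lebesgue measure, and the total decrease over all scales is at most one.
The second fact is that, for processes of finite $r$-variation, the supremum over time does not change the worst-case rate.
We have not found either fact in the literature.
The passage from independent to interacting particles is the coupling of \cite{Sznitman,LT}, combined with the $L^q$ estimates of Briand et al.\ \cite{BDHPS}.

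Limit theorems for backward particles were first proved by Buckdahn, Djehiche, Li and Peng \cite{BDLP}, for interactions that are linear in the measure.
After \cite{LT}, the theory was extended to general martingale drivers by Papapantoleon, Saplaouras and Theodorakopoulos \cite{PST} and to quadratic generators by Hao, Hu, Tang and Wen \cite{HHTW}.
The closest recent work is that of Gao, Hu and Wen \cite{GHW}.
They allow a forward component and an interaction through the control processes, which we do not consider.
Under Lipschitz-type assumptions, and also using \cite{BDHPS}, they obtain coupling estimates at rates of Fournier--Guillin type for $1<p<2$ and square integrable data.
For Markovian systems with a smooth decoupling field satisfying a cancellation condition, they prove the sharp order $k^2/n^2$ for the squared Wasserstein error in the law of $k$ particles.
Our lower bound shows that nothing of this kind holds over the Lipschitz class.

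Section \ref{sec:results} describes the setting and states the results.
Section \ref{sec:proofs} contains the proofs.

\section{Setting and main results}\label{sec:results}

\subsection{Setting and notation}
Fix integers $d,m\ge1$, a horizon $T>0$ and exponents $1\le p<q<\infty$.
We write $|\cdot|$ for Euclidean norms, $\|\cdot\|_a$ for the norm of $L^a(P)$, and $\cL(\xi)$ for the law of $\xi$.
The set $\cP_p(\RR^m)$ of probability measures with a finite moment of order $p$ carries the distance $\cW_p$, where $\cW_p^p(\mu,\nu)$ is the infimum of $\int|x-y|^p\,d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$.
For $\mathbf x\in(\RR^m)^n$ we put $L^n(\mathbf x):=\frac1n\sum_{i=1}^n\delta_{x_i}$.

Let $W=W^1,W^2,\dots,W^n$ be independent $d$-dimensional Brownian motions, with completed filtration $(\cF^n_t)$.
The data are an $\RR^m$-valued random variable $G$ and a progressively measurable $\RR^m$-valued generator $F_t(y,z,\mu)$, both defined on Wiener space, where $(y,z,\mu)\in\RR^m\times\RR^{m\times d}\times\cP_p(\RR^m)$.
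Their values at the path $W^i$ are denoted $G^i$ and $F^i$.
The particle system $\Y=(Y^{1,n},\dots,Y^{n,n})$ solves
\begin{equation}\label{eq:system}
Y^{i,n}_t=G^i+\int_t^TF^i_s\big(Y^{i,n}_s,Z^{i,i,n}_s,L^n(\Y_s)\big)\,ds-\sum_{j=1}^n\int_t^TZ^{i,j,n}_s\,dW^j_s,
\end{equation}
and the McKean--Vlasov BSDE is
\begin{equation}\label{eq:mkv}
Y^i_t=G^i+\int_t^TF^i_s\big(Y^i_s,Z^i_s,\cL(Y^i_s)\big)\,ds-\int_t^TZ^i_s\,dW^i_s .
\end{equation}
The pairs $(Y^i,Z^i)$ are independent copies of $(Y,Z):=(Y^1,Z^1)$.
Our only assumption is the following.
\begin{itemize}
\item[(A)] There is a constant $L_F$ such that, for all values of the arguments,
\[
|F_t(y,z,\mu)-F_t(y',z',\mu')|\le L_F\big(|y-y'|+|z-z'|+\cW_p(\mu,\mu')\big),
\]
and $M:=\big\|\,|G|+\int_0^T|F_t(0,0,\delta_0)|\,dt\,\big\|_q$ is finite.
\end{itemize}

\begin{remark}\label{rem:exist}
Under (A), each of \eqref{eq:system} and \eqref{eq:mkv} has a unique \emph{$L^q$-solution}, that is, a solution for which the supremum of the value process and the $L^2(dt)$-norm of the control process belong to $L^q(P)$.
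This is checked at the start of Section \ref{sec:proofs}.
\end{remark}

To define the rate, put
\[
\gamma:=1-\frac pq,\qquad \sigma:=\min\Big\{\frac12,\frac pm\Big\},\qquad
\lambda_n:=\begin{cases}\sqrt{\log(en)}&\text{if }(p,m)=(1,2),\\ 1&\text{otherwise,}\end{cases}
\]
and
\begin{equation}\label{eq:rho}
\rho_n:=\begin{cases}
n^{-\gamma}&\text{if }\gamma<\sigma,\\
\lambda_n\,\big(\log(en)/n\big)^{\sigma}&\text{if }\gamma=\sigma,\\
\lambda_n\,n^{-\sigma}&\text{if }\gamma>\sigma.
\end{cases}
\end{equation}
The borderline $\gamma=\sigma$ means $q=2p$ if $p\ge m/2$, and $q=mp/(m-p)$ if $p<m/2$.

\subsection{Convergence of empirical distributions}
Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \textup{(A)}.
There is a constant $C$, depending only on $m,p,q,L_F$ and $T$, such that for all $n\ge1$,
\[
\Big\|\sup_{t\in[0,T]}\cW_p\big(L^n(\Y_t),\cL(Y_t)\big)\Big\|_q\le CM\rho_n^{1/p}.
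\]
In particular, $E\big[\sup_{t}\cW_p^p(L^n(\Y_t),\cL(Y_t))\big]\le C^pM^p\rho_n$.
\end{theorem}

\begin{remark}
The bound on $\sup_tE[\cW_p^p]$ in \cite[Section 2.2]{LT} requires $p\le2\le q$.
It is $n^{-\sigma}+n^{-(1-p/q')}$ for $q'<q$, with the first term multiplied by $\log(1+n)$ if $p=m/2$.
Thus $\rho_n$ is of strictly smaller order if $p=m/2$ or $\gamma\le\sigma$, and of the same order otherwise.
The bound on $E[\sup_t\cW_p^p]$ in \cite{LT} is $n^{-p/(m+8)}$ and requires $q>m+5$ and $\sup_tE[|Z_t|^{2q}]<\infty$; it is improved in every case.
For instance, if $p=2$ and $m=4$, the two rates $n^{-1/2}\log(1+n)$ and $n^{-1/6}$ both become $n^{-1/2}$, as soon as $q>4$.
\end{remark}

Theorem \ref{thm:main} comes from a statement which does not involve BSDEs.
For a path $x$ and $r\ge1$, let $\|x\|_{r\text{-var}}^r:=\sup\sum_l|x_{t_{l+1}}-x_{t_l}|^r$, where the supremum is over all partitions of $[0,T]$.

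\begin{theorem}\label{thm:iid}
Let $r\in[1,\infty)$, let $X$ be a continuous $\RR^m$-valued process on $[0,T]$, and assume that $\Gamma:=|X_0|+\|X\|_{r\text{-}\mathrm{var}}$ belongs to $L^q(P)$.
If $\X=(X^1,\dots,X^n)$ consists of independent copies of $X$, then
\[
\Big\|\sup_{t\in[0,T]}\cW_p\big(L^n(\X_t),\cL(X_t)\big)\Big\|_q\le C\|\Gamma\|_q\,\rho_n^{1/p}
\]
for a constant $C$ depending only on $m,p,q$ and $r$.
\end{theorem}

Taking $X$ constant in time gives the announced improvement of \cite[Theorem 1]{FG}.

\begin{corollary}\label{cor:static}
Let $m\ge3$, $p=m/2$ and $q>2p$.
The empirical measure $\mu_n$ of $n$ independent samples from any $\mu\in\cP_q(\RR^m)$ satisfies
\[
E[\cW_p^p(\mu_n,\mu)]\le C_{m,q}\Big(\int|x|^q\,d\mu\Big)^{p/q}n^{-1/2}.
\]
\end{corollary}

\begin{remark}
For constant processes with $p\ne m/2$ and $\gamma\neq\sigma$, the order $\rho_n$ of the expected cost is the one in \cite{FG}, and higher moments are studied by Dedecker and Merlev\`ede \cite{DM}.
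For $(p,m)=(1,2)$ under moment conditions, see Yukich \cite{Yukich}.
The order $\sqrt{\log n/n}$ at the critical moment $q=2p$ appears for sliced distances in the work of Tran \cite{Tran}.
\end{remark}

\subsection{Particle approximation of the McKean--Vlasov BSDE}
The individual particles converge at the same rate.

\begin{theorem}\label{thm:process}
Assume \textup{(A)}.
There is a constant $C$, depending only on $m,p,q,L_F$ and $T$, such that for all $i\le n$,
\[
\Big\|\sup_{t\in[0,T]}|Y^{i,n}_t-Y^i_t|\Big\|_q+\Big\|\Big(\sum_{j=1}^n\int_0^T|Z^{i,j,n}_t-1_{\{i=j\}}Z^i_t|^2\,dt\Big)^{1/2}\Big\|_q\le CM\rho_n^{1/p}.
\]
\end{theorem}

Let $\cW^p_{p,\infty}$ be the optimal transport cost between laws of $k$-tuples of paths for the cost function $\sum_{i\le k}\sup_t|x^i_t-y^i_t|^p$.
Coupling $Y^{i,n}$ with $Y^i$, we obtain for all $k\le n$
\begin{equation}\label{eq:marginals}
\cW^p_{p,\infty}\big(\cL(Y^{1,n},\dots,Y^{k,n}),\cL(Y)^{\otimes k}\big)\le C^pM^p\,k\,\rho_n .
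\end{equation}

\subsection{Optimality of the rate}
The sequence $\rho_n$ cannot be improved for any choice of the parameters.

\begin{theorem}\label{thm:lower}
Let $L_F>0$.
There is $c>0$, depending only on $m,p,q,L_F$ and $T$, with the following property.
For every $n\ge1$ there are data satisfying \textup{(A)} with $M\le1$, with $G$ bounded and with $F$ deterministic and independent of $(y,z)$, such that
\[
E\big[\cW_p(L^n(\Y_t),\cL(Y_t))\big]\ge c\rho_n^{1/p}\quad\text{for }t\in\{0,T\},
\]
and such that the deterministic initial values satisfy $|Y^{i,n}_0-Y_0|\ge c\rho_n^{1/p}$ for all $i\le n$.
In particular, the left side of \eqref{eq:marginals} is at least $c^pk\rho_n$ for all $k\le n$.
\end{theorem}

\begin{remark}
The data in Theorem \ref{thm:lower} may depend on $n$.
Optimality is thus meant over the class (A), and a particular equation may converge faster.
The theorem also explains why we compare the interacting and the independent particles in $L^q$.
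An almost sure comparison of the two Wasserstein errors at the same time $t$, as in Section 3.1 of the preprint version of \cite{LT}, cannot hold in general: at $t=0$ the error of the independent particles is zero.
\end{remark}

\section{Proofs}\label{sec:proofs}
The constants $c,C>0$ may change from line to line.
They depend only on $m,p,q$ and, where these are present, on $r,L_F,T$; any further dependence is shown by a subscript.

We use the following result of \cite[Proposition 3.2 and Theorem 4.2]{BDHPS}.
Consider a BSDE with terminal value $\xi$ and a generator $f$ which is Lipschitz in $(y,z)$, and suppose that $|\xi|+\int_0^T|f_s(0,0)|\,ds\in L^q(P)$, where $q>1$.
Then it has a unique $L^q$-solution $(y,z)$, and
\begin{equation}\label{eq:apriori}
E\Big[\sup_{s\in[t,T]}|y_s|^q+\Big(\int_t^T|z_s|^2ds\Big)^{q/2}\Big]\le C\,E\Big[|\xi|^q+\Big(\int_t^T|f_s(0,0)|\,ds\Big)^q\Big].
\end{equation}
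The constant depends on $q$, $T$ and the Lipschitz constant, but not on the dimensions.
(For $t>0$, apply the estimate on $[0,T]$ to the generator $f1_{[t,T]}$.)

\begin{proof}[Proof of Remark \ref{rem:exist}]
Since $\cW_p(L^n(\mathbf y),L^n(\mathbf y'))\le|\mathbf y-\mathbf y'|$, the system \eqref{eq:system} is a Lipschitz BSDE in $\RR^{mn}$.
For \eqref{eq:mkv}, take $\mu\in C([0,T],\cP_p(\RR^m))$ and let $Y^\mu$ solve the BSDE with terminal value $G$ and generator $F_s(\cdot,\cdot,\mu_s)$.
By \eqref{eq:apriori},
\[
\cW_p^q\big(\cL(Y^\mu_t),\cL(Y^{\mu'}_t)\big)\le E\big[|Y^\mu_t-Y^{\mu'}_t|^q\big]\le C\int_t^T\cW_p^q(\mu_s,\mu'_s)\,ds .
\]
So some iterate of $\mu\mapsto(\cL(Y^\mu_t))_t$ is a contraction of $C([0,T],\cP_p(\RR^m))$, and this map has a unique fixed point.
\end{proof}

\subsection{A weighted dyadic transport inequality}\label{sec:transport}
Let $\cD_j$ be the partition of $[0,1)^m$ into half-open dyadic cubes of side $2^{-j}$, and write $|Q|$ for the volume of a cube.
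For $Q\in\cD_j$, let $\cD_k(Q)$ be the set of its $2^{km}$ subcubes in $\cD_{j+k}$; the elements of $\cD_1(Q)$ are the children of $Q$.
Given probability measures $\mu,\nu$ on $[0,1)^m$, put
\[
\Delta_Q:=\sum_{R\in\cD_1(Q)}|\nu(R)-\mu(R)|.
\]
The classical dyadic bound, see \cite{DSS,FG} or \cite[Proposition 1]{WB}, states that for all $J\ge0$,
\begin{equation}\label{eq:classical}
\cW_p^p(\mu,\nu)\le C2^{-Jp}+C\sum_{j<J}2^{-jp}\sum_{Q\in\cD_j}\Delta_Q .
\end{equation}
In the rest of this subsection we assume $p>1$, and we insert weights into this bound.
If $\mu(Q)>0$, define
\[
h_k(Q):=1-2^{-km/2}\sum_{R\in\cD_k(Q)}\sqrt{\frac{\mu(R)}{\mu(Q)}},\qquad
w_Q=w_Q(\mu):=\sum_{k\ge1}2^{-k(p-1)}h_k(Q).
\]
If $\mu(Q)=0$, set $h_k(Q)=w_Q=0$.
By the Cauchy--Schwarz inequality $0\le h_k(Q)\le1$, and so $0\le w_Q\le C$.

\begin{lemma}\label{lem:weights}
Let $\mu,\mu'$ be probability measures on $[0,1)^m$ and put $V_l:=\sum_{R\in\cD_l}|\mu(R)-\mu'(R)|$.
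Then
\begin{gather}
\sum_{j\ge0}2^{-jm/2}\sum_{Q\in\cD_j}w_Q(\mu)\sqrt{\mu(Q)}\le C,\label{eq:packing}\\
\sum_{Q\in\cD_j}|w_Q(\mu)-w_Q(\mu')|\sqrt{\mu(Q)}\le C2^{jm/2}\sum_{k\ge0}2^{-k(p-1)}V_{j+k}^{1/2}.\label{eq:wcont}
\end{gather}
\end{lemma}

\begin{proof}
The Hellinger affinities $H_j:=2^{-jm/2}\sum_{Q\in\cD_j}\sqrt{\mu(Q)}$ lie in $[0,1]$, and
\[
2^{-jm/2}\sum_{Q\in\cD_j}h_k(Q)\sqrt{\mu(Q)}=H_j-H_{j+k}.
\]
The sum of these terms over $j$ is at most $k$.
Since $\sum_kk2^{-k(p-1)}<\infty$, this proves \eqref{eq:packing}.

Each term on the left of \eqref{eq:wcont} is at most
\[
\big|w_Q(\mu)\sqrt{\mu(Q)}-w_Q(\mu')\sqrt{\mu'(Q)}\big|+C\big|\sqrt{\mu(Q)}-\sqrt{\mu'(Q)}\big|.
\]
By the definition of $w_Q$, their sum is therefore at most
\[
C\sum_{k\ge0}2^{-k(p-1)}2^{-km/2}\sum_{R\in\cD_{j+k}}\big|\sqrt{\mu(R)}-\sqrt{\mu'(R)}\big|.
\]
The inner sum is at most $2^{(j+k)m/2}V_{j+k}^{1/2}$, by Cauchy--Schwarz and $|\sqrt a-\sqrt b|^2\le|a-b|$.
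\end{proof}

The next inequality lies between \eqref{eq:classical} and the bounds on $\cW_p$ by negative Sobolev or Besov norms which are known for densities bounded from below \cite{Peyre,NWB}.
It needs no such lower bound.

\begin{proposition}\label{prop:transport}
Let $p>1$, and let $\mu,\nu$ be finitely supported probability measures on $[0,1)^m$ with $\nu\le2\mu$.
Put $\vartheta:=\min\{1,2/p\}$ and, for $J\ge0$,
\[
\chi_j:=\Big(\sum_{Q\in\cD_j,\ \mu(Q)>0}\frac{\Delta_Q^2}{\mu(Q)}\Big)^{1/2},\qquad
B:=2^{-J}+\sum_{j<J}2^{-j}\chi_j^{\vartheta}.
\]
Then
\[
\cW_p^p(\mu,\nu)\le CB^p+C\sum_{j<J}2^{-jp}\sum_{Q\in\cD_j}w_Q(\mu)\Delta_Q .
\]
\end{proposition}

\begin{proof}
We have $|\nu-\mu|\le\mu$.
In particular $\Delta_Q\le\mu(Q)$, and cubes with $\mu(Q)=0$ can be left out of the sums over $Q$ below.
Let $\cT:=\cW_p^p(\mu,\nu)$, and let $\pi$ be an optimal coupling, with support $\Sigma$.
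By Kantorovich duality there are functions $\phi$ on $\supp\mu$ and $\psi$ on $\supp\nu$ such that $\phi(x)-\psi(y)\le|x-y|^p$, with equality on $\Sigma$.
Consider the positive $1$-Lipschitz function
\[
g(z):=2^{-J}+\min_{(x,y)\in\Sigma}\max\{|z-x|,|z-y|\},\qquad z\in\RR^m .
\]

\emph{Step 1: a test function whose gradient is controlled by $g^{p-1}$.}
Let $D(z,z')$ be the infimum of the arclength integral $\int_\zeta g^{p-1}$ over polygonal paths $\zeta$ from $z$ to $z'$.
We claim that, with $C_0:=2\cdot6^p$,
\begin{equation}\label{eq:chain}
\phi(x)-\psi(y)\le C_0D(x,y)\qquad\text{for }x\in\supp\mu,\ y\in\supp\nu .
\end{equation}
Let $\zeta:[0,\ell]\to\RR^m$ be a path from $x$ to $y$ with unit speed.
Starting from $s_0=0$, put $g_i:=g(\zeta(s_i))$ and $s_{i+1}:=s_i+g_i/2$, and stop at the first index $k$ with $s_{k+1}>\ell$.
On $[s_i,s_{i+1}\wedge\ell]$ we have $g_i/2\le g\circ\zeta\le3g_i/2$.

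If $k=0$, then $\ell<g_0/2$, and $\int_\zeta g^{p-1}\ge\ell^p\ge|x-y|^p\ge\phi(x)-\psi(y)$.

If $k\ge1$, then $\int_\zeta g^{p-1}\ge2^{-p}\sum_{i<k}g_i^p$.
For $i<k$ choose $(x_i,y_i)\in\Sigma$ with both points within distance $g_i$ of $\zeta(s_i)$, and put $y_k:=y$.
Then $|x-y_0|\le g_0$ and $|x_i-y_{i+1}|\le g_i+g_i/2+g_{i+1}\le3g_i$.
Since $\phi(x_i)\ge\psi(y_i)$ for $i<k$,
\[
\phi(x)-\psi(y)\le\phi(x)-\psi(y_0)+\sum_{i<k}\big(\phi(x_i)-\psi(y_{i+1})\big)\le2\cdot3^p\sum_{i<k}g_i^p .
\]
This proves \eqref{eq:chain}.

Now let $f(z):=\max_{x\in\supp\mu}\{\phi(x)-C_0D(x,z)\}$.
Then $f\ge\phi$ on $\supp\mu$, and $f\le\psi$ on $\supp\nu$ by \eqref{eq:chain}.
Moreover $|f(z)-f(z')|\le C_0D(z,z')$.
Hence $f$ is locally Lipschitz, and
\begin{equation}\label{eq:f}
\cT\le\int f\,d(\mu-\nu),\qquad|\nabla f|\le C_0g^{p-1}\quad\text{a.e.}
\end{equation}

\emph{Step 2: averages of $g^{p-1}$.}
For a cube $S$ let $K(S):=\int_{S\times\RR^m}|x-y|^p\,d\pi$.
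If $\mu(S)>0$, there is $(x,y)\in\Sigma$ with $x\in S$ and $|x-y|^p\le K(S)/\mu(S)$.
Therefore
\begin{equation}\label{eq:gsup}
\sup_Sg\le2^{-J}+\diam S+\big(K(S)/\mu(S)\big)^{1/p}.
\end{equation}
We claim that for $Q\in\cD_j$ with $\mu(Q)>0$,
\begin{equation}\label{eq:gavg}
\frac1{|Q|}\int_Qg^{p-1}\le C\Big(2^{-J(p-1)}+2^{-j(p-1)}w_Q+\big(K(Q)/\mu(Q)\big)^{1-1/p}\Big).
\end{equation}
For a dyadic cube $R\subseteq Q$ put $\theta_R:=\frac{\mu(R)|Q|}{\mu(Q)|R|}$, and call $R$ \emph{light} if $\theta_R<1/4$.
The average of $(1-\sqrt{\theta_R})^2$ over $R\in\cD_k(Q)$ equals $2h_k(Q)$.
So the proportion of light cubes in $\cD_k(Q)$ is at most $8h_k(Q)$.

Let $\mathcal S$ be the family of maximal dyadic cubes $S\subseteq Q$ having a light child.
These cubes are disjoint.
They cover $Q\setminus\supp\mu$, because cubes of zero mass are light.
None of them is light, by maximality and because $\theta_Q=1$.
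Those which belong to $\cD_{k-1}(Q)$ have total volume at most $2^{m+3}h_k(Q)|Q|$, so that
\[
\sum_{S\in\mathcal S}\frac{|S|}{|Q|}(\diam S)^{p-1}\le C2^{-j(p-1)}w_Q .
\]
By Jensen's inequality and $\theta_S\ge1/4$,
\[
\sum_{S\in\mathcal S}\frac{|S|}{|Q|}\Big(\frac{K(S)}{\mu(S)}\Big)^{1-1/p}
\le\Big(\sum_{S\in\mathcal S}\frac{K(S)}{\theta_S\,\mu(Q)}\Big)^{1-1/p}
\le\Big(\frac{4K(Q)}{\mu(Q)}\Big)^{1-1/p}.
\]
Applying \eqref{eq:gsup} on each $S\in\mathcal S$ gives \eqref{eq:gavg}.

\emph{Step 3: summation over the scales.}
Let $f_Q$ be the Lebesgue average of $f$ on $Q$.
Then
\[
\int f\,d(\mu-\nu)=\sum_{j<J}\sum_{Q\in\cD_j}\sum_{R\in\cD_1(Q)}(f_R-f_Q)(\mu-\nu)(R)+\sum_{Q\in\cD_J}\int_Q(f-f_Q)\,d(\mu-\nu).
\]
Note that $\sum_{Q\in\cD_j}K(Q)=\cT$ for every $j$.
By \eqref{eq:f}, \eqref{eq:gsup} and Jensen's inequality, the last sum is at most
\[
C2^{-J}\sum_{Q\in\cD_J}\mu(Q)\sup_Qg^{p-1}\le C2^{-J}\big(2^{-J(p-1)}+\cT^{1-1/p}\big).
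\]
In the first sum, the $L^1$ Poincar\'e inequality on $Q$ gives $|f_R-f_Q|\le C2^{-j}|Q|^{-1}\int_Qg^{p-1}$, and we use \eqref{eq:gavg}.
With $B_j:=\big(\sum_{Q\in\cD_j}\mu(Q)(\Delta_Q/\mu(Q))^p\big)^{1/p}$, H\"older's inequality yields
\[
\sum_{Q\in\cD_j}\Delta_Q\le B_j,\qquad
\sum_{Q\in\cD_j}\big(K(Q)/\mu(Q)\big)^{1-1/p}\Delta_Q\le\cT^{1-1/p}B_j .
\]
Moreover $B_j\le\chi_j^\vartheta$, by Jensen's inequality if $p\le2$ and because $\Delta_Q\le\mu(Q)$ if $p>2$.
Altogether,
\[
\cT\le C\big(2^{-J(p-1)}+\cT^{1-1/p}\big)B+C\sum_{j<J}2^{-jp}\sum_{Q\in\cD_j}w_Q\Delta_Q .
\]
Since $2^{-J}\le B$, Young's inequality bounds the first term by $\cT/2+CB^p$, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iid}}
Besides Khintchine's inequality, we use three standard facts.
\begin{itemize}
\item[(F1)] If a function $\xi$ of $n$ independent variables changes by at most $C/n$ when one variable is changed, then $P(|\xi-E\xi|>x)\le2e^{-cnx^2}$ \cite[Theorem 6.2]{BLM}.
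In particular $\|\xi-E\xi\|_a\le C_an^{-1/2}$ for all $a\ge1$.
\item[(F2)] If $\xi$ is a convex $n^{-1/2}$-Lipschitz function on $\RR^n$, evaluated at independent random signs, then $P(\xi-E\xi>x)\le e^{-cnx^2}$ \cite[Theorem 6.10]{BLM}.
\item[(F3)] (Kolmogorov's criterion.) If $\|\xi_0\|_a\le A$ and $\|\xi_t-\xi_s\|_a\le A|t-s|^\kappa$ for $s,t\in[0,1]$, where $1/a<\kappa\le1$, then $E[\max_{t\in\TT}|\xi_t|]\le C_{a,\kappa}A$ for every finite set $\TT\subset[0,1]$.
\end{itemize}
By a union bound, any $N$ variables $\xi_1,\dots,\xi_N$ as in (F1) or (F2) satisfy
\begin{equation}\label{eq:max}
\big\|\max_{l\le N}(\xi_l-E\xi_l)_+\big\|_2\le C\sqrt{\log(eN)/n}.
\end{equation}

Define $\eta(x):=1$ for $0\le x\le1$.
For $x\ge1$, let $\eta(x):=\sqrt{\log(ex)/x}$ if $(p,m)=(1,2)$, and $\eta(x):=x^{-\sigma}$ otherwise.
The function $\eta$ is nonincreasing, $x\eta(x)$ is nondecreasing, and $\eta(x)\ge\min\{1,x^{-1/2}\}$.
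We first treat bounded processes.

\begin{proposition}\label{prop:bounded}
In the setting of Theorem \ref{thm:iid}, assume that $\Gamma\le1$ almost surely.
Then for every $a\ge1$,
\[
\Big\|\sup_{t\in[0,T]}\cW_p^p\big(L^n(\X_t),\cL(X_t)\big)\Big\|_a\le C_a\,\eta(n).
\]
\end{proposition}

\begin{proof}
All paths stay in the unit ball.
The cost $|x-y|^p$ is Lipschitz on bounded sets, so gluing couplings gives, for measures on a fixed bounded set,
\begin{equation}\label{eq:lip}
|\cW_p^p(\mu,\nu)-\cW_p^p(\mu',\nu')|\le C\big(\cW_1(\mu,\mu')+\cW_1(\nu,\nu')\big).
\end{equation}
Hence (F1) applies to the supremum in the statement.
As $\eta(n)\ge n^{-1/2}$, it is enough to bound its expectation.

\emph{Step 1: symmetrization and a change of time.}
Take $2n$ independent copies $X^{i,\pm}$, $i\le n$, of $X$.
Let $\nu^\pm_t:=\frac1n\sum_i\delta_{X^{i,\pm}_t}$ and $\mu_t:=\frac12(\nu^+_t+\nu^-_t)$.
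By the convexity of $\cW_p^p$ in each argument and the triangle inequality,
\[
E\big[\sup_t\cW_p^p(\nu^+_t,\cL(X_t))\big]\le E\big[\sup_t\cW_p^p(\nu^+_t,\nu^-_t)\big]\le2^pE\big[\sup_t\cW_p^p(\mu_t,\nu^+_t)\big].
\]
Let $\eps_1,\dots,\eps_n$ be independent uniform signs, independent of the paths.
The last expectation does not change if $\nu^+_t$ is replaced by $\nu_t:=\frac1n\sum_i\delta_{X^{i,\eps_i}_t}$.
We now condition on the paths and denote them by $x^{i,\pm}$.
From here on only the signs are random, $\mu_t$ is deterministic, and $\nu_t\le2\mu_t$.

The $r$-th power of the $r$-variation of one of these paths over $[s,t]$ is a continuous and superadditive function of the interval \cite[Proposition 5.8]{FV}.
Hence
\[
\tau(t):=\frac t{2T}+\frac1{4n}\sum_{i,\pm}\|x^{i,\pm}\|^r_{r\text{-var};[0,t]}
\]
is continuous and strictly increasing, with $\tau(T)\le1$ and $\frac1{2n}\sum_{i,\pm}|x^{i,\pm}_t-x^{i,\pm}_s|^r\le2|\tau(t)-\tau(s)|$.
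We use $\tau/\tau(T)$ as the new time and apply the map $x\mapsto x/8+(\frac14,\dots,\frac14)$ in space.
We may thus assume that the paths are indexed by $[0,1]$, take values in $[0,\frac12)^m$, and satisfy
\begin{equation}\label{eq:holder}
\frac1n\sum_{i,\pm}|x^{i,\pm}_t-x^{i,\pm}_s|\le|t-s|^{1/r}.
\end{equation}
Let $\TT$ be the uniform grid of $[0,1]$ with $\lceil n^r\rceil+1$ points.
By \eqref{eq:lip} and \eqref{eq:holder}, restricting $t$ to $\TT$ changes the supremum by at most $C/n$.
It remains to prove
\begin{equation}\label{eq:goal}
E\big[\max_{t\in\TT}\cW_p^p(\mu_t,\nu_t)\big]\le C\eta(n).
\end{equation}
For every Borel set $R$,
\begin{equation}\label{eq:rad}
(\nu_t-\mu_t)(R)=\frac1{2n}\sum_{i=1}^n\eps_i\big(1_R(x^{i,+}_t)-1_R(x^{i,-}_t)\big).
\end{equation}
Let $\Delta_Q(t)$ be the quantity $\Delta_Q$ for the pair $(\mu_t,\nu_t)$.
Khintchine's inequality gives
\begin{equation}\label{eq:khin}
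\|\Delta_Q(t)\|_a\le C_a\sqrt{\mu_t(Q)/n}.
\end{equation}

\emph{Step 2: the cases $p<m/2$ and $(p,m)=(1,2)$.}
Here $\sqrt{\log(en)/n}\le C\eta(n)$.
By \eqref{eq:lip} and \eqref{eq:max}, it therefore suffices to show that $E[\cW_p^p(\mu_t,\nu_t)]\le C\eta(n)$ for each $t$.
If $p<m/2$, choose $J$ with $2^J\le n^{1/m}<2^{J+1}$.
By \eqref{eq:classical} and \eqref{eq:khin}, the expectation is at most
\[
C2^{-Jp}+Cn^{-1/2}\sum_{j<J}2^{j(m/2-p)}\le Cn^{-p/m}.
\]
If $(p,m)=(1,2)$, we use a theorem of Bobkov and Ledoux \cite[Theorem 3]{BL}: for independent pairs $(U_i,U'_i)$ of points of $[0,1]^2$ with $\cL(U_i)=\cL(U'_i)$, the empirical measures of $(U_i)_{i\le n}$ and $(U_i')_{i\le n}$ are at expected $\cW_1$-distance at most $C\sqrt{\log(en)/n}$.
Apply it to the pairs $(x_t^{i,\eps_i},x_t^{i,-\eps_i})$, and note that $\mu_t$ is the average of the two empirical measures.

\emph{Step 3: the case $p=m=1$.}
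Now $\xi_t:=\cW_1(\mu_t,\nu_t)=\int_0^1|(\nu_t-\mu_t)([0,y])|\,dy$.
By \eqref{eq:rad} and the inequalities of Minkowski, Khintchine and Cauchy--Schwarz, $\|\xi_0\|_a\le C_an^{-1/2}$ and
\[
\|\xi_t-\xi_s\|_a\le\frac{C_a}n\Big(\sum_{i,\pm}|x^{i,\pm}_t-x^{i,\pm}_s|\Big)^{1/2}\le C_an^{-1/2}|t-s|^{1/(2r)}.
\]
So \eqref{eq:goal} follows from (F3) with $a>2r$.

\emph{Step 4: the case $p>1$, $p\ge m/2$.}
This is the only case left, and in it $\eta(n)=n^{-1/2}$.
Choose $J$ with $2^J\le n^{1/(2p)}<2^{J+1}$.
Translate all paths by a common vector $u\in[0,\frac12)^m$.
This does not change $\cW_p(\mu_t,\nu_t)$, and \eqref{eq:rad} and \eqref{eq:khin} hold for the translated paths.
We suppress $u$ from the notation and write $\langle\cdot\rangle$ for the uniform average over $u$.
Proposition \ref{prop:transport} gives
\begin{equation}\label{eq:split}
\cW_p^p(\mu_t,\nu_t)\le C\langle B(t)^p\rangle+C\sum_{j<J}2^{-jp}\Phi_j(t),\qquad
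\Phi_j(t):=\Big\langle\sum_{Q\in\cD_j}w_Q(\mu_t)\Delta_Q(t)\Big\rangle .
\end{equation}

We bound the first term for fixed $u$.
Through \eqref{eq:rad}, $\chi_j(t)$ extends to a seminorm of $\eps\in\RR^n$.
Let $N_{i,Q}:=1_Q(x^{i,+}_t)+1_Q(x^{i,-}_t)$, so that $\sum_iN_{i,Q}=2n\mu_t(Q)$ and $\sum_{Q\in\cD_j}N_{i,Q}=2$.
Then
\[
\Delta_Q(t)^2\le\Big(\frac1{2n}\sum_i|\eps_i|N_{i,Q}\Big)^2\le\frac{\mu_t(Q)}{2n}\sum_i\eps_i^2N_{i,Q}.
\]
Hence $\chi_j(t)\le n^{-1/2}|\eps|$, and (F2) applies.
By \eqref{eq:khin}, $E[\chi_j(t)]\le C2^{jm/2}n^{-1/2}\le C2^{jp}n^{-1/2}$.
So \eqref{eq:max} gives
\[
\big\|\max_{t\in\TT}\chi_j(t)\big\|_2\le Cn^{-1/2}\big(2^{jp}+\sqrt{\log(en)}\big).
\]
Since $1<p\vartheta\le2$, it follows that
\begin{equation}\label{eq:B}
\big\|\max_{t\in\TT}B(t)\big\|_p\le2^{-J}+Cn^{-\vartheta/2}\Big(2^{J(p\vartheta-1)}+(\log(en))^{\vartheta/2}\Big)\le Cn^{-1/(2p)}.
\end{equation}

For the mean of the second term in \eqref{eq:split}, we use \eqref{eq:khin}, $p\ge m/2$ and \eqref{eq:packing}:
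\begin{equation}\label{eq:mean}
\sum_{j<J}2^{-jp}E[\Phi_j(t)]\le Cn^{-1/2}\qquad\text{for every }t .
\end{equation}

It remains to control $\tilde\Phi_j(t):=\Phi_j(t)-E[\Phi_j(t)]$.
The weights are bounded and deterministic, so changing one sign changes $\Phi_j(t)$ by at most $C/n$.
By (F1),
\begin{equation}\label{eq:fluct1}
\|\tilde\Phi_j(t)\|_a\le C_an^{-1/2}.
\end{equation}
Fix $s,t$, and let $b_l$ be the proportion of the $2n$ translated paths whose positions at times $s$ and $t$ lie in different cubes of $\cD_l$.
The proportion of shifts $u$ for which $\cD_l$ separates $x+u$ from $y+u$ is at most $C2^l|x-y|$.
So $\langle b_l\rangle\le\min\{1,C2^l|t-s|^{1/r}\}$ by \eqref{eq:holder}.
With $\beta:=\frac12\min\{1,p-1\}$, this implies
\begin{equation}\label{eq:b}
\langle b_l^{1/2}\rangle\le C2^{l\beta}|t-s|^{\beta/r}.
\end{equation}
For fixed $u$, formula \eqref{eq:rad}, Khintchine's inequality and Cauchy--Schwarz over $\cD_{j+1}$ give
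\[
\sum_{Q\in\cD_j}w_Q(\mu_t)\,\|\Delta_Q(t)-\Delta_Q(s)\|_a\le C_a2^{jm/2}n^{-1/2}b_{j+1}^{1/2}.
\]
For the pair $(\mu_s,\mu_t)$ we have $V_l\le2b_l$, so \eqref{eq:khin} and \eqref{eq:wcont} give
\[
\sum_{Q\in\cD_j}|w_Q(\mu_t)-w_Q(\mu_s)|\,\|\Delta_Q(s)\|_a\le C_a2^{jm/2}n^{-1/2}\sum_{k\ge0}2^{-k(p-1)}b_{j+k}^{1/2}.
\]
Add these two bounds and average over $u$.
By \eqref{eq:b} and $\beta<p-1$,
\begin{equation}\label{eq:fluct2}
\|\tilde\Phi_j(t)-\tilde\Phi_j(s)\|_a\le2\|\Phi_j(t)-\Phi_j(s)\|_a\le C_an^{-1/2}2^{j(m/2+\beta)}|t-s|^{\beta/r}.
\end{equation}
We take the geometric mean of the bounds \eqref{eq:fluct1} and \eqref{eq:fluct2}.
As $m/4+\beta/2\le p/2+1/4\le p-1/4$, we obtain
\[
\|\tilde\Phi_j(t)-\tilde\Phi_j(s)\|_a\le C_an^{-1/2}2^{j(p-1/4)}|t-s|^{\beta/(2r)}.
\]
By (F3) with $a>2r/\beta$,
\[
\sum_{j<J}2^{-jp}E\big[\max_{t\in\TT}|\tilde\Phi_j(t)|\big]\le Cn^{-1/2}\sum_{j\ge0}2^{-j/4}.
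\]
Together with \eqref{eq:split}, \eqref{eq:B} and \eqref{eq:mean}, this proves \eqref{eq:goal}.
\end{proof}

To remove the boundedness assumption we adapt the decomposition into annuli of \cite{DSS,FG}.
We sort whole paths by the size of $\Gamma$, so that the classes do not depend on time.

\begin{proof}[Proof of Theorem \ref{thm:iid}]
By scaling we may assume $\|\Gamma\|_q=1$.
The \emph{label} of a path is the least integer $k\ge0$ with $\Gamma\le2^k$.
Let $\alpha_k$ be the probability of the label $k$ and put $\beta_k:=2^{kq}\alpha_k$, so that $\sum_k\beta_k\le C$.
Let $N_k$ be the number of paths among $X^1,\dots,X^n$ with label $k$.
Let $2^{kp}S_k$ be the supremum over $t$ of the cost $\cW_p^p$ between the empirical measure of these paths at time $t$ and the law of $X_t$ given the label $k$, with $S_k=0$ if $N_k=0$.

Transport the mass $\alpha_k\wedge(N_k/n)$ optimally within class $k$, and couple what remains arbitrarily.
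Since $|x-y|^p\le2^{p-1}(|x|^p+|y|^p)$, this gives
\[
\sup_t\cW_p^p\big(L^n(\X_t),\cL(X_t)\big)\le\sum_k2^{kp}\Big(\alpha_k\wedge\frac{N_k}n\Big)S_k+2^{p-1}\Psi,\qquad
\Psi:=\sum_k2^{kp}\Big|\frac{N_k}n-\alpha_k\Big|.
\]
We have to bound the right side by $C\rho_n$ in $L^a(P)$, where $a:=q/p>1$.
Put
\[
\Lambda:=\sum_k2^{kp}\alpha_k\,\eta(n\alpha_k).
\]
Given all the labels, the paths in class $k$ are independent and identically distributed.
By Proposition \ref{prop:bounded}, the conditional $L^a$-norm of $S_k$ is at most $C\eta(N_k)$.
The monotonicity of $\eta(x)$ and $x\eta(x)$ gives $(\alpha_k\wedge\frac{N_k}n)\eta(N_k)\le\alpha_k\eta(n\alpha_k)$.
Hence the first sum has $L^a$-norm at most $C\Lambda$.

Next, $E|N_k/n-\alpha_k|\le\min\{2\alpha_k,\sqrt{\alpha_k/n}\}$, so $E\Psi\le2\Lambda$.
Changing the label of one path from $k$ to $k'$ changes $\Psi$ by at most $(2^{kp}+2^{k'p})/n$.
If the labels are revealed one by one, the $n$ martingale differences of $\Psi$ therefore have $L^a$-norm at most $C/n$.
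By Burkholder's inequality,
\[
\|\Psi-E\Psi\|_a\le Cn^{-1+1/\min\{a,2\}}=Cn^{-\min\{\gamma,1/2\}}\le C\rho_n .
\]

It remains to show that $\Lambda\le C\rho_n$.
Choose $k_0$ with $2^{k_0}\le n^{1/q}<2^{k_0+1}$.
The terms with $k>k_0$ contribute at most $\sum_{k>k_0}2^{-kq\gamma}\beta_k\le Cn^{-\gamma}\le C\rho_n$.
Since $\eta(x)\le\lambda_nx^{-\sigma}$ for $0<x\le n$, the other terms contribute at most
\[
\lambda_nn^{-\sigma}\sum_{k\le k_0}2^{kq(\sigma-\gamma)}\beta_k^{1-\sigma}.
\]
The last sum is at most $C$ if $\gamma>\sigma$.
If $\gamma=\sigma$, it is at most $C(k_0+1)^\sigma$ by H\"older's inequality.
If $\gamma<\sigma$, we use instead $\eta(x)\le Cx^{-\sigma'}$ with $\sigma':=(\gamma+\sigma)/2$, and the contribution is at most $Cn^{-\sigma'}\sum_{k\le k_0}2^{kq(\sigma'-\gamma)}\le Cn^{-\gamma}$.
In each case we obtain $C\rho_n$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:process}}
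We first check that Theorem \ref{thm:iid} applies to the solution of \eqref{eq:mkv}.

\begin{lemma}\label{lem:var}
Under \textup{(A)}, $\big\|\,|Y_0|+\|Y\|_{3\text{-}\mathrm{var}}\big\|_q\le CM$.
\end{lemma}

\begin{proof}
We have $|F_s(0,0,\cL(Y_s))|\le|F_s(0,0,\delta_0)|+L_F\|Y_s\|_q$.
So \eqref{eq:apriori} and Gronwall's inequality give
\[
E\Big[\sup_t|Y_t|^q+\Big(\int_0^T|Z_s|^2ds\Big)^{q/2}\Big]\le CM^q .
\]
By (A), the total variation $\int_0^T|F_s(Y_s,Z_s,\cL(Y_s))|\,ds$ of the drift then has $L^q$-norm at most $CM$, and it dominates the $3$-variation of the drift.
For the martingale part we use L\'epingle's inequality \cite{Lepingle}, \cite[Theorem 14.12]{FV}: a real continuous local martingale $N$ satisfies $E[\|N\|_{3\text{-var}}^q]\le C_qE[\langle N\rangle_T^{q/2}]$.
Applying it to each coordinate of $\int_0^\cdot Z_s\,dW_s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:process}]
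Put
\[
e_t:=\cW_p\big(L^n(\Y_t),\cL(Y_t)\big),\qquad\tilde e_t:=\cW_p\big(L^n(Y^1_t,\dots,Y^n_t),\cL(Y_t)\big).
\]
By Theorem \ref{thm:iid} and Lemma \ref{lem:var}, $\|\sup_t\tilde e_t\|_q\le CM\rho_n^{1/p}$.

The differences $y^i:=Y^{i,n}-Y^i$ and $z^{i,j}:=Z^{i,j,n}-1_{\{i=j\}}Z^i$, $j\le n$, solve a BSDE driven by $(W^1,\dots,W^n)$.
Its terminal value is zero and its generator is
\[
f_s(y,z^1,\dots,z^n):=F^i_s\big(Y^i_s+y,Z^i_s+z^i,L^n(\Y_s)\big)-F^i_s\big(Y^i_s,Z^i_s,\cL(Y_s)\big).
\]
This generator is $L_F$-Lipschitz, and $|f_s(0,0)|\le L_Fe_s$.
The constant in \eqref{eq:apriori} does not depend on the dimension, so
\begin{equation}\label{eq:diff}
E\Big[\sup_{s\in[t,T]}|y^i_s|^q+\Big(\sum_{j=1}^n\int_t^T|z^{i,j}_s|^2ds\Big)^{q/2}\Big]\le C\int_t^TE[e_s^q]\,ds .
\end{equation}
By the triangle inequality and $p<q$, we have $e_s\le\tilde e_s+(\frac1n\sum_i|y^i_s|^q)^{1/q}$.
Hence $\sup_se_s\in L^q(P)$, and
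\[
E\Big[\sup_{s\in[t,T]}e_s^q\Big]\le CM^q\rho_n^{q/p}+C\int_t^TE[e_s^q]\,ds .
\]
Gronwall's inequality gives Theorem \ref{thm:main}.
Inserting the result into \eqref{eq:diff} with $t=0$ gives Theorem \ref{thm:process}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
We begin with independent samples.
As before, $\mu_n$ denotes the empirical measure of $n$ independent samples from $\mu$.

\begin{lemma}\label{lem:lower}
For every $n\ge1$ there is a compactly supported probability measure $\mu$ on $\RR^m$ with $\int|x|^q\,d\mu\le C$ and $E[\cW_p(\mu_n,\mu)]\ge c\rho_n^{1/p}$.
\end{lemma}

\begin{proof}
\emph{Step 1: isolated atoms.}
Let $\mu$ be finitely supported.
Suppose that some of its atoms $x_l$ have masses $a_l\in[\frac1{2n},\frac12]$, and that $x_l$ is at distance at least $r_l$ from the rest of the support.
We claim that
\begin{equation}\label{eq:atoms}
E[\cW_p(\mu_n,\mu)]\ge c\,\Theta^{1/p},\qquad\Theta:=\sum_lr_l^p\sqrt{a_l/n}.
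\end{equation}
Put $\xi_l:=a_l-\mu_n(\{x_l\})$.
Every coupling moves a mass of at least $(\xi_l)_+$ away from $x_l$, so $\cW_p^p(\mu_n,\mu)\ge V:=\sum_lr_l^p(\xi_l)_+$.
The variable $\xi_l$ is centered, its variance lies between $a_l/(2n)$ and $a_l/n$, and its fourth moment is at most $5(a_l/n)^2$.
By H\"older's inequality, $E[(\xi_l)_+]=\frac12E|\xi_l|\ge c\sqrt{a_l/n}$.
Thus $EV\ge c\Theta$ and $\|V\|_2\le\Theta$, and \eqref{eq:atoms} follows from the Paley--Zygmund inequality.

\emph{Step 2: the case $\gamma<\sigma$.}
Put the mass $1/(2n)$ at a point of norm $n^{1/q}$ and the rest at the origin.
Then $\Theta\ge cn^{-\gamma}$, as required.
After decreasing $c$, this example also settles all $n<4^q$, whatever the parameters.

\emph{Step 3: the case $\gamma\ge\sigma$, $n\ge4^q$.}
If $\gamma>\sigma$, let $K:=1$.
If $\gamma=\sigma$, let $K$ be the largest integer with $K2^{Kq}\le\sqrt n$, so that $K\ge c\log(en)$.
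For $1\le k\le K$ put
\[
\alpha_k:=2^{-kq}/K,\qquad I_k:=[2^k,3\cdot2^{k-1}]^m .
\]
Then $\sum_k\alpha_k\le1/2$ and $n\alpha_k\ge\sqrt n$.
The cube $I_k$ is at distance at least $2^{k-2}$ from the other cubes and from the origin.
The measure $\mu$ will give the mass $\alpha_k$ to $I_k$ and the remaining mass to the origin, so that $\int|x|^q\,d\mu\le C$.
We have
\[
\Lambda:=\sum_{k=1}^K2^{kp}\alpha_k\,\eta(n\alpha_k)\ge c\lambda_nn^{-\sigma}K^{\sigma-1}\sum_{k=1}^K2^{kq(\sigma-\gamma)}\ge c\rho_n .
\]
It remains to distribute the mass within the cubes so that $E[\cW_p(\mu_n,\mu)]\ge c\Lambda^{1/p}$.

If $p\ge m/2$ and $(p,m)\ne(1,2)$, use a single atom in each cube.
Then $\Theta\ge c\sum_k2^{kp}\sqrt{\alpha_k/n}=c\Lambda$.

If $p<m/2$, use $n_k:=\lceil n\alpha_k\rceil$ atoms of equal mass in $I_k$, at mutual distances at least $c2^kn_k^{-1/m}$.
Then $\Theta\ge c\sum_k2^{kp}n_k^{1-p/m}/n\ge c\Lambda$.

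If $(p,m)=(1,2)$, use the uniform law $\mu^k$ on $I_k$.
Let $N_k$ be the number of sample points in $I_k$ and $\nu^k$ their empirical measure.
Choose a $1$-Lipschitz function $f_k$ on $I_k$ with $\int f_k\,d\mu^k=0$ and $\int f_k\,d\nu^k=\cW_1(\nu^k,\mu^k)$, taking $f_k=0$ if $N_k=0$.
Since $|f_k|\le2^k$, the function equal to $f_k$ on each $I_k$ and to $0$ at the origin is $8$-Lipschitz on $\supp\mu$.
Therefore
\[
8\,\cW_1(\mu_n,\mu)\ge\sum_{k:\,N_k\ge1}\frac{N_k}n\,\cW_1(\nu^k,\mu^k).
\]
The lower bound of \cite{AKT} for uniform samples in a square (see also \cite{BL}) says that $E[\cW_1(\nu^k,\mu^k)\mid N_k]\ge c2^k\eta(N_k)$ when $N_k\ge1$.
By the Paley--Zygmund inequality, $P(N_k\ge n\alpha_k/2)\ge1/8$.
Hence $E[N_k\eta(N_k)]\ge c\,n\alpha_k\,\eta(n\alpha_k)$, and $E[\cW_1(\mu_n,\mu)]\ge c\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Dilate the measure $\mu$ of Lemma \ref{lem:lower} by a constant factor, so that $(1+L_FT)(\int|x|^q\,d\mu)^{1/q}\le1$.
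Let $G$ be a Borel function of $W_{T/2}$ with law $\mu$.
Fix a unit vector $v\in\RR^m$ and put
\[
F_t(y,z,\nu):=L_F\,1_{\{t\ge T/2\}}\,\cW_p(\nu,\mu)\,v .
\]
Then (A) holds with $M\le1$.
The solution of \eqref{eq:mkv} is $Y^i_t=E[G^i\mid\cF^n_t]$, because this process equals $G^i$ on $[T/2,T]$ and the generator vanishes along it.
With $\mu_n:=L^n(G^1,\dots,G^n)=L^n(\Y_T)$, the claim at time $T$ is Lemma \ref{lem:lower}.

Taking conditional expectations in \eqref{eq:system} gives $Y^{i,n}_t=Y^i_t+A_tv$, where
\[
A_t:=L_F\,E\Big[\int_{t\vee(T/2)}^T\cW_p\big(L^n(\Y_s),\mu\big)\,ds\Bigm|\cF^n_t\Big]\ge0 .
\]
The value $A_0$ is deterministic and $E[A_s]\le A_0$ for all $s$.
For $s\ge T/2$, the measure $L^n(\Y_s)$ is the translate of $\mu_n$ by $A_sv$, so that $\cW_p(L^n(\Y_s),\mu)\ge\cW_p(\mu_n,\mu)-A_s$.
It follows that $A_0\ge\frac12L_FT\big(E[\cW_p(\mu_n,\mu)]-A_0\big)$, that is,
\[
A_0\ge\frac{L_FT}{2+L_FT}\,E[\cW_p(\mu_n,\mu)]\ge c\rho_n^{1/p}.
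\]
Since $|Y^{i,n}_0-Y_0|=\cW_p(L^n(\Y_0),\cL(Y_0))=A_0$, the proof is complete.
\end{proof}

\end{document}
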